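\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\io}{\int_{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

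\title[Branched networks in the Hu--Cai model]
{Optimal branched networks in the vanishing diffusion limit of a biological network formation model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biological network formation, vanishing diffusion, branched transport, $\Gamma$-convergence, landscape function}

\begin{document}

\begin{abstract}
We consider the Hu--Cai system
$-\dv[(I+\m\m^T)\nabla p]=s(x)$,
$\m_t-\alpha^2\Delta\m+|\m|^{2(\gamma-1)}\m=\beta^2(\m\cdot\nabla p)\nabla p$
and its energy in any dimension $N\geq2$, for $0<\gamma<1$. Simulations indicate that the model produces branched networks when $\alpha$ is small. We prove this for the states of least energy and identify the networks. As $\alpha\to0$, the rescaled minimal energy converges to the minimal branched transport cost with exponent
$\sigma=1-\frac{1-\gamma}{N-(N-2)\gamma}$.
Along subsequences, the Darcy flux converges to an optimal one-dimensional network and the conductance concentrates on that network. If $s\geq0$, the rescaled pressure converges to the solution of a nonlinear Darcy law along its branches. The same holds at all times for solutions whose initial energy is asymptotically minimal.
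\end{abstract}

\maketitle

\section{Introduction}

Leaf veins and blood vessels serve a whole region through a tree of thin channels. Hu and Cai \cite{HC1,HC2} proposed to explain such structures by a system of partial differential equations in which no channel is prescribed. Let $\Omega\subset\R^N$ be a bounded domain. The unknowns are a pressure $p$ and a conductance vector $\m$, and they satisfy
\begin{align}
-\dv\left[(I+\m\m^T)\nabla p\right]&=s(x)&&\text{in }\Omega\times(0,\infty),\label{e1}\\
\m_t-\alpha^2\Delta\m+|\m|^{2(\gamma-1)}\m&=\beta^2(\m\cdot\nabla p)\nabla p&&\text{in }\Omega\times(0,\infty),\label{e2}\\
p=|\m|&=0&&\text{on }\partial\Omega\times(0,\infty).\label{e3}
\end{align}
The source $s$ is given, $\alpha>0$ measures diffusion, $\beta>0$ measures activation, and $\gamma$ is the metabolic exponent. The value $\gamma=\frac12$ is used for blood vessels. The system is the $L^2$ gradient flow of the energy
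\begin{equation}\label{energy}
E_\alpha(\m)=\io\left(\frac{\alpha^2}{2}|\nabla\m|^2+\frac{1}{2\gamma}|\m|^{2\gamma}
+\frac{\beta^2}{2}(\m\cdot\nabla p)^2+\frac{\beta^2}{2}|\nabla p|^2\right)dx,
\end{equation}
where $p$ is determined from $\m$ by \eqref{e1}; see Lemma \ref{dual}.

For $N\leq3$, global weak solutions were constructed in \cite{HMP} when $\gamma\geq1$ and in \cite{HMPS} when $\frac12\leq\gamma<1$. (For $\gamma=\frac12$, equation \eqref{e2} is read as a differential inclusion.) These solutions satisfy
\begin{equation}\label{decay}
E_\alpha(\m(\cdot,t))\leq E_\alpha(\m(\cdot,0))\qquad\text{for all }t\geq0.
\end{equation}
Much of the later work concerns regularity. Liu and Xu \cite{LX} proved a partial regularity theorem. Global strong solutions in the plane are the subject of Xu's paper \cite{X1}, which was our starting point; see also \cite{CLX} and, for higher dimensions, \cite{X2}.

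These results leave open the question for which the model was designed: does it produce networks, and if so, which ones? Simulations show branching patterns when the diffusion is small \cite{AAFM,HMPS}. The limit $\alpha\to0$ was analyzed in \cite{HMP} for $N=1$, where there is no room for branching. For $N\geq2$ and $\gamma<1$ one cannot simply put $\alpha=0$, because the resulting stationary problem is not convex and has no usable coercivity \cite[Section 3]{HMPS}. We know of no earlier identification of the limit in this range.

We determine this limit under the following assumptions:
\begin{enumerate}
\item[(H1)] $N\geq2$ and $\partial\Omega$ is of class $C^2$;
\item[(H2)] $s\in L^\infty(\Omega)$ and $s\not\equiv0$;
\item[(H3)] $0<\gamma<1$ and $\beta=1$.
\end{enumerate}
The condition $\beta=1$ is only a normalization, since $(p,s)$ may be replaced by $(\beta p,\beta s)$. Put
\begin{equation}\label{exps}
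n=N-1,\qquad \kappa=N-(N-2)\gamma,\qquad
\sigma=1-\frac{1-\gamma}{\kappa},\qquad \ep=\alpha^{n(1-\sigma)}.
\end{equation}
Then $1-N(1-\sigma)=2\gamma/\kappa$, so that $1-\frac1N<\sigma<1$. We also need the numbers
\[
b_1=\frac{n(1-\sigma)}2,\qquad b_2=\frac1\kappa,\qquad b_3=\frac\sigma2,
\]
whose sum is $1$, and the constant
\begin{equation}\label{cell}
\Lambda=\inf\left\{\int_{\R^n}\left(\frac{|\nabla u|^2}{2}+\frac{|u|^{2\gamma}}{2\gamma}+\frac{w^2}{2}\right)dy:\
u\in W^{1,2}(\R^n),\ w\in L^2(\R^n),\ \int_{\R^n}|uw|\,dy=1\right\}.
\end{equation}
It is positive by the Gagliardo--Nirenberg inequality.

\begin{definition}
A \emph{network} is a finite vector measure $\T=\theta\tau\HH^1\res\Gamma$, where $\Gamma$ is a countably $\HH^1$-rectifiable set, $\tau$ is a unit tangent field on $\Gamma$, and $\theta>0$. Its \emph{cost} is
\[
\CC(\T)=\int_\Gamma\theta^\sigma\,d\HH^1 .
\]
A network in $\Omega$ \emph{drains} $s$ if $\dv\T=s$ in $\mathcal D'(\Omega)$. The infimum of the costs of such networks is denoted by $\CC_0$, and those which attain it are called \emph{optimal}.
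\end{definition}

This is the branched transport problem of Gilbert \cite{G} and Xia \cite{Xia}, with $\partial\Omega$ acting as the outlet. Since $\sigma<1$, it is cheaper to merge two streams than to carry them side by side. The resulting tree structure is described in \cite{BCM}.

\begin{main}
Assume (H1)--(H3). Then $0<\CC_0<\infty$ and
\begin{equation}\label{minlim}
\lim_{\alpha\to0}\ \ep^{-1}\min E_\alpha=\Lambda\CC_0 ,
\end{equation}
where the minimum is taken over $(W_0^{1,2}(\Omega))^N$. Let $\alpha_j\to0$, and let $\m_j$ be minimizers of $E_{\alpha_j}$, or more generally any fields with $\ep_j^{-1}E_{\alpha_j}(\m_j)\to\Lambda\CC_0$. Denote their pressures by $p_j$. Then there are a subsequence and an optimal network $\T=\theta\tau\HH^1\res\Gamma$, with $\theta\leq\|s\|_1$, such that the following hold.
\begin{enumerate}
\item[(i)] $-(I+\m_j\m_j^T)\nabla p_j\to\T$ in the sense of distributions.
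\item[(ii)] $\ep_j^{-1}\|\nabla p_j\|_2^2\to0$. With $\mu=\Lambda\theta^\sigma\HH^1\res\Gamma$, we have
\[
\frac{\alpha_j^2|\nabla\m_j|^2}{2\ep_j}\wto b_1\mu,\qquad
\frac{|\m_j|^{2\gamma}}{2\gamma\ep_j}\wto b_2\mu,\qquad
\frac{(\m_j\cdot\nabla p_j)^2}{2\ep_j}\wto b_3\mu
\]
as measures on $\overline\Omega$.
\item[(iii)] If $s\geq0$, then $p_j/\ep_j$ converges weakly in $L^1(\Omega;s\,dx)$. The limit is the unique $z$ in this space such that
\begin{equation}\label{land}
\io z\,gs\,dx=\sigma\Lambda\int_\Gamma f\theta^\sigma\,d\HH^1
\end{equation}
whenever $g\in L^\infty(\Omega)$, $f\in L^2(\mu)$ and $\dv(f\T)=gs$.
\end{enumerate}
\end{main}

For $\gamma\geq\frac12$ the minimizers are steady states of \eqref{e1}--\eqref{e3}. Thus the model does have solutions which concentrate on one-dimensional networks, although the source is diffuse and no coefficient other than $\alpha$ is varied. Identity \eqref{land} is the weak form of
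\[
-\partial_\tau z=\sigma\Lambda\theta^{\sigma-1}\ \text{ along }\Gamma,\qquad z=0\ \text{ on }\partial\Omega .
\]
Up to the factor $\sigma\Lambda$, this is the relation that defines Santambrogio's landscape function \cite{S}. It says that a branch carrying the flux $\theta$ has conductance $\theta^{2-\sigma}/(\sigma\Lambda)$.

The exponent $\sigma$ depends on the dimension. It equals $\frac{1+\gamma}2$ for $N=2$ and $\frac2{3-\gamma}$ for $N=3$, which gives $\frac34$ and $\frac45$ for blood vessels. It is always larger than the exponent $\frac{2\gamma}{1+\gamma}$ that one finds by dropping the diffusion and optimizing $\m$ pointwise. So the diffusion leaves a trace in the limit. The restriction on $\gamma$ is also natural. If $\gamma>1$, Young's inequality bounds the fluxes of minimizers in $L^{2\gamma/(1+\gamma)}(\Omega)$, and they cannot concentrate.

The theorem does not require exact minimality. In view of \eqref{decay}, it therefore applies to the evolution.

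\begin{corollary}
Assume (H1)--(H3) and $\gamma\geq\frac12$. Let $(\m^\alpha,p^\alpha)$ be weak solutions of \eqref{e1}--\eqref{e3} which satisfy \eqref{decay}, and suppose that $\ep^{-1}E_\alpha(\m^\alpha(\cdot,0))\to\Lambda\CC_0$. Then, for all sequences $\alpha_j\to0$ and $t_j\geq0$, the conclusions of the Main Theorem hold for $\m_j=\m^{\alpha_j}(\cdot,t_j)$.
\end{corollary}

Lipschitz initial data of this kind are constructed in Section 4. Some condition on the data is necessary, because $\m=0$ is a steady state. We do not describe the evolution of general data. Nor do we settle whether solutions can become singular when $N\geq3$. Our arguments use no regularity beyond finite energy.

For the proof we treat the flux as an independent unknown.

\begin{definition}
A \emph{state} is a triple $(\m,\F,q)\in(W_0^{1,2}(\Omega))^N\times(L^2(\Omega))^N\times L^2(\Omega)$ whose \emph{flux} $\J=\F+q\m$ satisfies $\dv\J=s$ in $\mathcal D'(\Omega)$. Its energy is $\EE_\alpha=\io e\,dx$, where $e=e_0+e_1+e_2+e_3$ and
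\[
e_0=\frac{|\F|^2}2,\qquad e_1=\frac{\alpha^2|\nabla\m|^2}{2},\qquad
e_2=\frac{|\m|^{2\gamma}}{2\gamma},\qquad e_3=\frac{q^2}2 .
\]
\end{definition}

The \emph{Darcy state} $(\m,-\nabla p,-\m\cdot\nabla p)$ has energy $E_\alpha(\m)$. Along the way we obtain a $\Gamma$-convergence theorem, which also covers networks that are not optimal.

\begin{theorem}\label{gamma}
Assume (H1)--(H3).
\begin{enumerate}
\item[(a)] If $\alpha_j\to0$ and a sequence of states satisfies $\EE_{\alpha_j}\leq c\ep_j$, then its fluxes are relatively compact in the sense of distributions. If they converge to a finite measure $\T$, then $\T$ is a network which drains $s$, and $\Lambda\CC(\T)\leq\liminf\ep_j^{-1}\EE_{\alpha_j}$.
\item[(b)] For every network $\T$ of finite cost which drains $s$, there are states with Lipschitz $\m$ such that $\J\to\T$ in the sense of distributions and $\ep^{-1}\EE_\alpha\to\Lambda\CC(\T)$ as $\alpha\to0$.
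\end{enumerate}
\end{theorem}

The closest earlier results concern functionals that were designed to approximate branched transport. Oudet and Santambrogio \cite{OS} combined a concave power of the flux with its Dirichlet integral and proved $\Gamma$-convergence in the plane. Monteil treated higher dimensions \cite{M1} and the divergence constraint \cite{M2}. Scalar phase fields are used in \cite{CFM1,FRW}, and concentration on points is studied in \cite{MP}. From this literature we take the idea of reducing the lower bound to cross sections. We also use Xia's dyadic tree, thickened and stopped at a finite generation as in \cite{M2}.

Two difficulties have to be overcome. First, the cost is sublinear in the flux, so the energy gives no $L^1$ bound for $\J$. We obtain compactness from an iteration over scales which uses the equation $\dv\J=s$ and the inequality $\sigma>\frac12$. We then extract a network of finite mass from the limiting energy by a max-flow min-cut argument. Second, $\m$ has to be parallel to the flux that it carries, so channels cannot be superposed by adding their conductances. We add their fluxes instead, and divide the sum by a power of a Lipschitz function which represents the local radius of the channels.

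Section 2 contains the preliminary material. Compactness and the lower bound are proved in Section 3, and the construction is given in Section 4. The Main Theorem is deduced in Section 5.

Throughout, $c$ stands for positive constants independent of $\alpha$. We write $d$ for the signed distance to $\partial\Omega$, positive in $\Omega$, and $\omega_r=r^{-N}\omega(\cdot/r)$ for a standard mollifier supported in $B_r(0)$. The network of multiplicity one on the segment oriented from $x$ to $y$ is $[x,y]$, so that $\dv[x,y]=\delta_x-\delta_y$. Finite linear combinations of segments are called \emph{polyhedral}. The \emph{mass} of a network is its total variation. Both mass and cost are subadditive.

\section{Preliminary results}

We begin with the pressure equation. For $\m\in(W_0^{1,2}(\Omega))^N$ let $V_\m$ be the Hilbert space of all $p\in W_0^{1,2}(\Omega)$ for which
\[
\|p\|_\m^2=\io\left(|\nabla p|^2+(\m\cdot\nabla p)^2\right)dx<\infty .
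\]

\begin{lemma}\label{dual}
The space $C_c^\infty(\Omega)$ is dense in $V_\m$, and \eqref{e1} has exactly one solution $p\in V_\m$. Among all states with a given $\m$, the Darcy state has the least energy. The functional $E_\alpha$ has a minimizer, and for $\gamma\geq\frac12$ every minimizer is a weak steady state of \eqref{e1}--\eqref{e3}.
\end{lemma}

\begin{proof}
Truncation shows that bounded functions are dense in $V_\m$. Let $p\in V_\m$ be bounded. By Hardy's inequality, $p/d$ and $|\m|/d$ are in $L^2(\Omega)$. Hence $\zeta_rp\to p$ in $V_\m$ as $r\to0$, if $\zeta_r$ is a standard cutoff which vanishes for $d<r$ and equals $1$ for $d>2r$. If $p$ is bounded and has compact support, the commutator lemma \cite[Lemma II.1]{DL} gives
$\m\cdot\nabla(p*\omega_r)-(\m\cdot\nabla p)*\omega_r\to0$ in $L^2$.
This proves the density. Existence and uniqueness now follow from the Riesz theorem. For any state we may test $\dv\J=s$ with the solution $p$ to get
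\[
\|p\|_\m^2=\io sp\,dx=-\io\left(\F\cdot\nabla p+q\,\m\cdot\nabla p\right)dx .
\]
Therefore $\|p\|_\m^2\leq\|\F\|_2^2+\|q\|_2^2$.

Along a subsequence of a minimizing sequence of states, $\m$ converges strongly in $L^2$ and $(\nabla\m,\F,q)$ converges weakly. The constraint passes to the limit, so a minimizer exists. For $\Phi\in(C_c^\infty(\Omega))^N$, the triple $(\m+t\Phi,\F-tq\Phi,q)$ is again a state. We differentiate its energy at $t=0$, starting from a minimizing Darcy state. Since $q\F=(\m\cdot\nabla p)\nabla p$, this gives the stationary form of \eqref{e2} when $\gamma>\frac12$. When $\gamma=\frac12$, the one-sided derivatives give the corresponding inclusion.
\end{proof}

Next we record the scales of a single channel. Set
\[
\ell=\frac\alpha\ep=\alpha^{(1+\gamma)/\kappa},\qquad M(r)=\left(\frac r\alpha\right)^{1/(1-\gamma)} .
\]
Then $\alpha M(r)/r=M(r)^\gamma$, and \eqref{exps} gives
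\begin{equation}\label{scal}
M(r)^{1+\gamma}r^n=\theta,\qquad M(r)^{2\gamma}r^n=\ep\theta^\sigma
\qquad\text{if }r=\ell\theta^{1-\sigma}.
\end{equation}
One should think of $r$ and $M(r)$ as the radius of a channel with flux $\theta$ and the size of $\m$ in it. It will be useful to attach weights $a=(a_0,a_1,a_2,a_3)\in(0,\infty)^4$ to the four parts of the energy. We put
\[
e_a=\sum_{i=0}^3a_ie_i,\qquad\Lambda_a=\Lambda a_1^{b_1}a_2^{b_2}a_3^{b_3}.
\]

\begin{lemma}\label{cross}
For all $\alpha>0$, $u\in W^{1,2}(\R^n)$ and $w\in L^2(\R^n)$,
\[
\ep\Lambda_a\left(\int_{\R^n}|uw|\,dy\right)^\sigma\leq
\int_{\R^n}\left(a_1\frac{\alpha^2|\nabla u|^2}{2}+a_2\frac{|u|^{2\gamma}}{2\gamma}+a_3\frac{w^2}2\right)dy .
\]
\end{lemma}

\begin{proof}
Suppose first that all weights equal $1$. Let $\theta=\int|uw|\,dy>0$ and $r=\ell\theta^{1-\sigma}$. Write $u=M(r)U(y/r)$ and $w=M(r)^\gamma W(y/r)$. By \eqref{scal}, the pair $(U,W)$ is admissible in \eqref{cell}, and the right-hand side is $\ep\theta^\sigma$ times its energy. For general weights, apply this case with $\alpha\sqrt{a_1/a_2}$ and $w\sqrt{a_3/a_2}$ in place of $\alpha$ and $w$.
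\end{proof}

We shall use four known facts from geometric measure theory.

\begin{lemma}\label{gmt}
\begin{enumerate}
\item[(a)] Let $\mu$ be a finite positive measure and $\Theta(x)=\limsup_{r\to0}\mu(\overline B_r(x))/(2r)$. Then $\Theta\HH^1\leq\mu$.
\item[(b)] If $\phi\in C^1(\R^N)$ and $g\geq0$ is a Borel function, then $t\mapsto\sum_{\phi(x)=t}g(x)$ is measurable and
\[
\int_\R\sum_{\phi(x)=t}g(x)\,dt\leq\int g|\nabla\phi|\,d\HH^1 .
\]
\item[(c)] Let $\T$ be a finite vector measure in $\Omega$ whose divergence is a finite measure. If $\T$ is concentrated on a Borel set which is a countable union of sets of finite $\HH^1$ measure, then $\T$ is a network.
\item[(d)] Let $\T$ be a compactly supported network in $\R^N$, of finite cost, whose divergence is a finite measure. Then there are polyhedral networks $\PP_i$ in a fixed ball such that $\PP_i\wto\T$ and $\dv\PP_i\wto\dv\T$ as measures, and $\CC(\PP_i)\to\CC(\T)$.
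\end{enumerate}
\end{lemma}

Part (a) follows from \cite[Theorem 2.56]{AFP}. Part (b) follows from \cite[2.10.10--2.10.11]{F}, applied on small sets. Part (c) is the rectifiability criterion for normal currents \cite[Theorem 8.7]{AK}, applied to $\zeta\T$ with $\zeta\in C_c^\infty(\Omega)$; see also \cite{W}. Part (d) is the relaxation theorem of Marchese and Wirth \cite{MW}, which builds on \cite{CFM2}.

The last lemma is due to Xia \cite{Xia}. We recall its short proof.

\begin{lemma}\label{xia}
Every compactly supported signed measure $\nu$ with $\nu(\R^N)=0$ is the divergence of a compactly supported network of finite cost. If such measures $\nu_i$ are supported in a fixed ball and $\nu_i\wto0$, then along a subsequence the networks can be chosen with mass and cost tending to zero. They can be chosen polyhedral if each $\nu_i$ has finite support.
\end{lemma}

\begin{proof}
Subdivide a large cube dyadically. Join the center of each subcube $Q$ to the center of its parent by a segment of multiplicity $\nu(Q)$. Generation $k$ has mass at most $c2^{-k}\|\nu\|$. By H\"older's inequality its cost is at most $c2^{-k(1-N(1-\sigma))}\|\nu\|^\sigma$. Both bounds are summable, and the sum of all generations has divergence $\nu$.

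For the second assertion, pass to a subsequence along which $|\nu_i|$ converges, and choose the cube so that the limit does not charge any dyadic face. Then $\nu_i(Q)\to0$ for each $Q$, and dominated convergence applies. If $\nu_i$ has finite support, stop at a sufficiently late generation and join each atom to the center of its cube.
\end{proof}

\section{Compactness and the lower bound}

In this section $\alpha_j\to0$, and $(\m_j,\F_j,q_j)$ are states with fluxes $\J_j$ and
\[
\EE_{\alpha_j}\leq c_0\ep_j .
\]
The source may be any fixed function $s\in L^\infty(\Omega)$. We choose Borel representatives of all functions, and we omit the index $j$ from the energy densities. After passing to a subsequence, $\ep_j^{-1}e_i\,dx\wto\mu_i$ on $\overline\Omega$ for $i=0,\dots,3$. Let $\mu=\sum\mu_i$ and $\mu_a=\sum a_i\mu_i$. For $x\in\Omega$ define
\[
\vt(x)=\inf_a\left(\frac1{\Lambda_a}\limsup_{r\to0}\frac{\mu_a(\overline B_r(x))}{2r}\right)^{1/\sigma},
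\]
where $a$ runs over the rational weights. We shall see that $\vt(x)$ bounds the flux which can pass through $x$ in the limit.

Lemma \ref{gmt}(a) gives $\Lambda_a\vt^\sigma\HH^1\leq\mu_a$. In particular,
\begin{equation}\label{dens}
\Lambda\vt^\sigma\HH^1\leq\mu,
\end{equation}
and $S=\{\vt>0\}$ is a countable union of sets of finite $\HH^1$ measure. Let $\rho_i\HH^1\res S$ be the absolutely continuous part of $\mu_i$ with respect to $\HH^1\res S$. At $\HH^1$-almost every point of $S$ we have $\Lambda_a\vt^\sigma\leq\sum a_i\rho_i$ for all rational weights, and hence for all weights. Take $a_i=b_i/(\rho_i+\eta)$ for $i=1,2,3$, and let $a_0$ and $\eta$ tend to zero. This yields
\begin{equation}\label{prod}
\Lambda\vt^\sigma\leq\prod_{i=1}^3\left(\frac{\rho_i}{b_i}\right)^{b_i}\qquad\HH^1\text{-a.e. on }S.
\end{equation}

Call a smooth hypersurface $\Sigma\subset\Omega$ \emph{admissible} if, for every $j$, the restriction of $\m_j$ belongs to $W^{1,2}_{\rm loc}(\Sigma)$ and its tangential gradient is bounded by $|\nabla\m_j|$. By the theorems of Sard and Fubini, almost every level set of a smooth function is admissible.

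\begin{lemma}\label{slice}
Let $\Sigma$ be admissible, and suppose that $\ep_j^{-1}\int_\Sigma e\,d\HH^n$ is bounded along a subsequence. Then, along a further subsequence,
\[
|\J_j|\HH^n\res\Sigma\wto\nu,\qquad\ep_j^{-1}e_a\HH^n\res\Sigma\wto\lambda_a
\]
locally on $\Sigma$. The measure $\nu$ is purely atomic, and $\Lambda_a\nu(A)^\sigma\leq\lambda_a(A)$ for all Borel sets $A\subset\Sigma$ and all weights $a$.
\end{lemma}

\begin{proof}
Since $\F_j\to0$ in $L^2(\Sigma)$, we may replace $|\J_j|$ by $|q_j||\m_j|$. Fix $x\in\Sigma$ and $\eta>0$. Choose a neighborhood $D$ of $x$ in $\Sigma$ which is a graph over a ball. If its slope is small enough, Lemma \ref{cross} holds up to a factor $1+\eta$ for functions with compact support in $D$.

The functions $\alpha_j\ep_j^{-1/2}|\m_j|$ have bounded gradients in $L^2(D)$ and tend to zero in $L^{2\gamma}(D)$. By the Poincar\'e inequality and Rellich's theorem, they tend to zero in $L^2(D)$. Let $\zeta\in C_c^1(D)$ with $0\leq\zeta\leq1$, and apply Lemma \ref{cross} to $u=\zeta|\m_j|$ and $w=\zeta q_j$. The terms containing $\nabla\zeta$ are negligible by what we have just shown. Hence
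\[
\Lambda_a\left(\int_D\zeta^2|q_j||\m_j|\,d\HH^n\right)^\sigma
\leq\frac{1+\eta}{\ep_j}\int_D\zeta^{2\gamma}e_a\,d\HH^n+o(1).
\]
Thus the limits exist along a subsequence. They satisfy $\Lambda_a\nu(A)^\sigma\leq(1+\eta)\lambda_a(A)$ for compact sets $A\subset D$, and so for Borel sets $A\subset D$.

We conclude as in the concentration-compactness lemma of Lions \cite{L}. A set containing no atom of $\lambda_a$ can be split into pieces of arbitrarily small $\lambda_a$ measure. Since $1/\sigma>1$, such a set is $\nu$-null. So $\nu$ is purely atomic. Letting $\eta\to0$ gives $\Lambda_a\nu(\{x\})^\sigma\leq\lambda_a(\{x\})$. It remains to sum over the atoms and use the subadditivity of $t^\sigma$.
\end{proof}

\begin{lemma}\label{atoms}
Let $\phi\in C^\infty(\R^N)$, $\Sigma_t=\{x\in\Omega:\phi(x)=t\}$ and $\mathbf n=\nabla\phi/|\nabla\phi|$. For almost every $t$ the following is true. Along every subsequence for which $\ep_j^{-1}\int_{\Sigma_t}e\,d\HH^n$ is bounded,
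\[
\limsup_j\left|\int_{\Sigma_t}\psi\,\J_j\cdot\mathbf n\,d\HH^n\right|\leq\sum_{x\in\Sigma_t}|\psi(x)|\vt(x)
\qquad\text{for all }\psi\in C_c(\Omega).
\]
\end{lemma}

\begin{proof}
Almost every $t$ is a regular value of $\phi$ such that $\Sigma_t$ is admissible, $\mu(\Sigma_t)=0$, and
\begin{equation}\label{gauss}
\int_{\{\pm(\phi-t)>0\}}\left(\J_j\cdot\nabla\psi+s\psi\right)dx=\mp\int_{\Sigma_t}\psi\,\J_j\cdot\mathbf n\,d\HH^n
\end{equation}
for all $j$ and all $\psi\in C_c^1(\Omega)$. The last property follows from the coarea formula, applied to a countable dense set of functions $\psi$.

Fix such a $t$ and a subsequence as in the statement. By Lemma \ref{slice} we may assume that $\pi_j=\J_j\cdot\mathbf n\,\HH^n\res\Sigma_t$ converges locally to a purely atomic measure $\pi$, and that $|\pi_j|$ converges too. It suffices to show that $|\pi(\{x\})|\leq\vt(x)$ for each $x\in\Sigma_t$.

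Write $B_r=B_r(x)$ for $r<d(x)$. Let $g_j^\pm(r)$ be the outward flux of $\J_j$ through $\partial B_r\cap\{\pm(\phi-t)>0\}$. Taking radial functions $\psi$ in \eqref{gauss}, we find that for almost every $r$
\[
g_j^\pm(r)=\int_{B_r\cap\{\pm(\phi-t)>0\}}s\,dy\pm\pi_j(B_r)
\ \longrightarrow\
g^\pm(r):=\int_{B_r\cap\{\pm(\phi-t)>0\}}s\,dy\pm\pi(B_r).
\]
Let $\zeta\geq0$ be continuous and equal to $1$ on $\Sigma_t$. We claim that for almost every $r$
\begin{equation}\label{sphere}
\Lambda_a\left(|g^+(r)|^\sigma+|g^-(r)|^\sigma\right)\leq\liminf_j\frac1{\ep_j}\int_{\partial B_r}(1+\zeta)e_a\,d\HH^n .
\end{equation}
If the right-hand side is finite, apply Lemma \ref{slice} on $\partial B_r$ to a subsequence which attains it. The compact sets $A^\pm=\partial B_r\cap\{\pm(\phi-t)\geq0\}$ satisfy $|g^\pm(r)|\leq\nu(A^\pm)$, and the sum of their indicator functions is at most $1+\zeta$. This proves \eqref{sphere}.

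Integrate \eqref{sphere} over $(0,R)$ and use Fatou's lemma. Then let $\zeta$ decrease to the indicator function of $\Sigma_t$. Since $\mu(\Sigma_t)=0$, we get
\[
\Lambda_a\int_0^R\left(|g^+|^\sigma+|g^-|^\sigma\right)dr\leq\mu_a(\overline B_R).
\]
Now $g^\pm(r)\to\pm\pi(\{x\})$ as $r\to0$. We divide by $2R$, let $R\to0$, and take the infimum over $a$.
\end{proof}

The next result produces a network from the energy alone.

\begin{theorem}\label{cut}
Let $\bar\vt=\min\{\vt,\|s\|_1\}$. There is a network $\T_0$ which drains $s$ and satisfies $|\T_0|\leq\bar\vt\HH^1$.
\end{theorem}

\begin{proof}
Let $\phi\in C_c^\infty(\Omega)$. By the coarea formula and Fatou's lemma, $\liminf\ep_j^{-1}\int_{\Sigma_t}e\,d\HH^n$ is finite for almost every $t$. Apply \eqref{gauss} and Lemma \ref{atoms} with $\psi=1$ near $\supp\phi$. For almost every $t>0$ we obtain
\[
\left|\int_{\{\phi>t\}}s\,dx\right|\leq\sum_{x\in\Sigma_t}\vt(x).
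\]
The left-hand side does not exceed $\|s\|_1$, so $\vt$ may be replaced by $\bar\vt$. The same argument applies to $-\phi$. Integrating in $t$ and using Lemma \ref{gmt}(b), we arrive at
\[
\left|\io s\phi\,dx\right|\leq\io|\nabla\phi|\,\bar\vt\,d\HH^1 .
\]
The measure $\bar\vt\HH^1$ is finite by \eqref{dens}. The Hahn--Banach theorem now provides a Borel field $\mathbf v$ with $|\mathbf v|\leq1$ and $\dv(\mathbf v\bar\vt\HH^1)=s$. By Lemma \ref{gmt}(c), $\T_0=\mathbf v\bar\vt\HH^1$ is a network.
\end{proof}

We turn to the fluxes themselves. For a unit vector $\xi$ let
\[
H_t=\{x\in\Omega:x\cdot\xi=t\},\qquad P_j(t)=\frac1{\ep_j}\int_{H_t}e\,d\HH^n .
\]
Then $\int P_j\,dt\leq c_0$. Extend $\m_j$ by zero and apply Lemma \ref{cross}. For almost every $t$ this gives
\begin{equation}\label{hyper}
\int_{H_t}|\J_j|\,d\HH^n\leq c\left(1+P_j(t)^{1/\sigma}\right).
\end{equation}
The right-hand side need not be integrable. On the hyperplanes where $P_j$ is large we use the equation instead. Let $A\subset\R$ be a Borel set of finite measure and $\chi_A(t)=|A\cap(-\infty,t)|$. For $\psi\in C_c^\infty(\Omega)$, test $\dv\J_j=s$ with $\chi_A(x\cdot\xi)\psi$ to obtain
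\begin{equation}\label{bad}
\int_{\{x\cdot\xi\in A\}}\psi\,\J_j\cdot\xi\,dx=-\io\chi_A(x\cdot\xi)\left(s\psi+\J_j\cdot\nabla\psi\right)dx .
\end{equation}
For $0<r\leq1$ let $\mathcal T_r$ be the set of vector fields $\Phi$ which vanish outside $\{d\geq r\}$, satisfy $|\Phi|\leq1$, and have Lipschitz constant at most $1/r$.

\begin{lemma}\label{iter}
There is a constant $c$ such that
\[
Y_j(r):=\sup_{\Phi\in\mathcal T_r}\left|\io\J_j\cdot\Phi\,dx\right|\leq c\,r^{1-1/\sigma}
\qquad\text{for all }j\text{ and }0<r\leq1 .
\]
\end{lemma}

\begin{proof}
Let $\Phi\in\mathcal T_r$, $0<\eta\leq\frac12$ and $r'=\eta r$. The field $\Phi-\Phi*\omega_{r'}$ is bounded by $\eta$ and has Lipschitz constant at most $2/r$. So it belongs to $2\eta\mathcal T_{r'}$.

It remains to estimate $\int\psi\,\J_j\cdot\xi\,dx$, where $\xi$ is a coordinate vector and $\psi=\xi\cdot(\Phi*\omega_{r'})$. We have $|\psi|\leq1$, $|\nabla\psi|\leq1/r$ and $|\nabla^2\psi|\leq c/(rr')$. Let $A=\{P_j>c_0/r'\}$, so that $|A|\leq r'$. By \eqref{hyper},
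\[
\int_{\{x\cdot\xi\notin A\}}|\J_j|\,dx\leq c\,(r')^{1-1/\sigma}.
\]
On the remaining set we use \eqref{bad}. Since $0\leq\chi_A\leq r'$ and $|\chi_A'|\leq1$, the field $\chi_A(x\cdot\xi)\nabla\psi$ is bounded by $\eta$ and has Lipschitz constant at most $c/r$. So it belongs to $c\eta\mathcal T_{r'}$. Altogether,
\[
Y_j(r)\leq c\,(\eta r)^{1-1/\sigma}+c\,\eta\,Y_j(\eta r),
\]
where $c$ does not depend on $\eta$. The number $Y_j^*=\sup_rr^{1/\sigma-1}Y_j(r)$ is at most $\|\J_j\|_1$, hence finite, and it satisfies
\[
Y_j^*\leq c\,\eta^{1-1/\sigma}+c\,\eta^{2-1/\sigma}Y_j^* .
\]
As $\sigma>\frac12$, the last term can be absorbed by choosing $\eta$ small.
\end{proof}

\begin{theorem}\label{flux}
A subsequence of $\J_j$ converges in the sense of distributions. Let $\T$ be any such limit. If $\int\vt\,d\HH^1<\infty$, then $\T$ is a finite measure. Whenever $\T$ is a finite measure, it is a network which drains $s$, and $|\T|\leq\vt\HH^1$.
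\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{iter}. Fix a unit vector $\xi$ and $\psi\in C_c^\infty(\Omega)$, and set $g_j(t)=\int_{H_t}\psi\,\J_j\cdot\xi\,d\HH^n$. If $|A|\leq r$ and $r$ is small, then $\chi_A(x\cdot\xi)\nabla\psi\in c_\psi r\mathcal T_r$. So \eqref{bad} and Lemma \ref{iter} give
\[
\left|\int_Ag_j\,dt\right|\leq c_\psi r^{2-1/\sigma}.
\]
Hence the functions $g_j$ are equi-integrable. They converge weakly in $L^1(\R)$ to the function $g$ determined by
\begin{equation}\label{push}
\int_\R\zeta g\,dt=\langle\T\cdot\xi,\ \zeta(x\cdot\xi)\psi\rangle\qquad\text{for all }\zeta\in C^\infty(\R).
\end{equation}
On $\{P_j\leq K\}$ the functions $g_j$ are uniformly bounded, by \eqref{hyper}. There we apply Lemma \ref{atoms} with $\phi(x)=x\cdot\xi$, together with Fatou's lemma. The set $\{P_j>K\}$ has measure at most $c_0/K$, so its contribution is uniformly small when $K$ is large. It follows that
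\begin{equation}\label{gbound}
|g(t)|\leq\sum_{x\in H_t}|\psi(x)|\vt(x)\qquad\text{for almost every }t.
\end{equation}
By Lemma \ref{gmt}(b), $|\langle\T\cdot\xi,\psi\rangle|\leq\int|\psi|\vt\,d\HH^1$. This proves the second assertion.

Now suppose that $\T$ is a finite measure. Then \eqref{push} extends to bounded Borel functions $\zeta$. In particular, $\T\cdot\xi$ vanishes on $\{x\cdot\xi\in A\}$ if $|A|=0$. By \eqref{dens} and Lemma \ref{gmt}(b), the sum $\sum_{H_t}\vt\leq(\sum_{H_t}\vt^\sigma)^{1/\sigma}$ is finite for almost every $t$. Let $A$ be a Borel set on which it is bounded. By \eqref{push} and \eqref{gbound}, the restriction of $|\T\cdot\xi|$ to $\{x\cdot\xi\in A\}$ is dominated by the finite measure
\[
\int_A\sum_{x\in H_t}\vt(x)\delta_x\,dt\leq\vt\HH^1 .
\]
Countably many such sets $A$ cover almost all of $\R$. Therefore $|\T\cdot\xi|\leq\vt\HH^1$ for every $\xi$. So $\T=\mathbf v\HH^1\res S$ with $|\mathbf v|\leq\vt$, and Lemma \ref{gmt}(c) shows that $\T$ is a network. The equation $\dv\T=s$ is inherited from $\J_j$.
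\end{proof}

Theorem \ref{gamma}(a) follows from Theorem \ref{flux} and \eqref{dens}, applied to a subsequence which attains the lower limit of $\ep_j^{-1}\EE_{\alpha_j}$.

\section{Construction of states and the upper bound}

Here we prove Theorem \ref{gamma}(b). The state will consist of finitely many main channels and a dyadic tree of capillaries which feeds them. The flux $\F$ is used only on the smallest scale and in a thin layer at the boundary. We measure the distance between fluxes in the norm
\[
\|\T\|_*=\sup\left\{\io\Phi\cdot d\T:\ \Phi\in(C_c^1(\Omega))^N,\ |\Phi|+|\nabla\Phi|\leq1\right\}.
\]
Weak convergence of measures implies convergence in this norm, which in turn implies convergence in the sense of distributions.

Let $\mathcal D_k$ be the family of half-open dyadic cubes of side $h_k=2^{-k}$ which meet $\Omega$. For $Q\in\mathcal D_k$ let $\hat Q$ be its parent and $s_Q=\int_{Q\cap\Omega}s\,dx$. For all large $k$ we can choose points $v_Q$ such that
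\begin{equation}\label{nodes}
\dist(v_Q,Q)\leq ch_k,\qquad d\geq4h_k\ \text{ on the segment from }v_Q\text{ to }v_{\hat Q}.
\end{equation}
To see this, cut off $\nabla d$ away from $\partial\Omega$. This gives a bounded Lipschitz field $\mathbf X$ with $d(x+t\mathbf X(x))\geq t$ for $x\in\Omega$ and $0<t\leq t_0$. Pick $x_Q\in Q\cap\Omega$ and set $v_Q=x_Q+(2\sqrt N+5)h_k\mathbf X(x_Q)$. For large $k$, every point of the segment lies within $(2\sqrt N+1)h_k$ of a point $x_Q+t\mathbf X(x_Q)$ with $(2\sqrt N+5)h_k\leq t\leq t_0$. This proves \eqref{nodes}.

\begin{lemma}\label{poly}
Let $\T$ be a network of finite cost which drains $s$, and let $\lambda>0$. There are an integer $k_0>1/\lambda$ and a polyhedral network $\PP$ in $\R^N$ such that
\[
\|\PP-\T\|_*\leq\lambda,\qquad\CC(\PP)\leq\CC(\T)+\lambda,
\]
and $\dv\PP-\sum_{Q\in\mathcal D_{k_0}}s_Q\delta_{v_Q}$ is supported outside $\overline\Omega$. The edges of $\PP$ are transversal to $\partial\Omega$ and meet one another only at endpoints.
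\end{lemma}

\begin{proof}
Write $\T=\theta\tau\HH^1\res\Gamma$ and let $r>0$ be small. By the area formula there is $t\in(r,2r)$ such that
\[
\dv(\T\res\{d>t\})=s\,dx\res\{d>t\}+\sum_{x\in\Gamma,\ d(x)=t}f_x\delta_x
\]
in $\R^N$, where
\[
r\sum_x\left(|f_x|+|f_x|^\sigma\right)\leq\int_{\Gamma\cap\{d<2r\}}(\theta+\theta^\sigma)\,d\HH^1 .
\]
The right-hand side tends to zero with $r$. Subtracting $\sum f_x[x,x-3r\nabla d(x)]$ moves the atoms to a distance at least $r$ from $\overline\Omega$. Next we use Lemma \ref{xia} to carry the source in $\{0<d\leq t\}$ to a fixed exterior point. For a suitable small $r$ we obtain a compactly supported network $\T'$ with
\[
\|\T'-\T\|_*\leq\lambda/2,\qquad\CC(\T')\leq\CC(\T)+\lambda/2,\qquad\dv\T'=s\,dx\res\Omega+\nu,
\]
where $\nu$ is a finite measure supported outside $\overline\Omega$.

Let $\PP_k$ approximate $\T'$ as in Lemma \ref{gmt}(d). Choose measures $\nu_k\wto\nu$ on finite subsets of $\supp\nu$, with $\nu_k(\R^N)=\nu(\R^N)$. The measures
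\[
\sum_{Q\in\mathcal D_k}s_Q\delta_{v_Q}+\nu_k-\dv\PP_k
\]
have finite support and total mass zero, and they converge weakly to zero. Add to $\PP_k$ the polyhedral networks given by Lemma \ref{xia}. For a suitable large $k=k_0$, the sum has the required divergence and satisfies both inequalities strictly.

Its divergence vanishes on $\partial\Omega$, so any vertex on $\partial\Omega$ may be moved slightly off it. By Sard's theorem, almost every ray from a point not on $\partial\Omega$ is transversal to $\partial\Omega$. We therefore obtain transversality by replacing each edge with two edges through a generic point near its midpoint. Finally we subdivide the edges at their intersections and merge those which coincide.
\end{proof}

The following observation allows channels of very different radii to overlap.

\begin{lemma}\label{divide}
Let $R\geq0$ have Lipschitz constant at most $c_1$, and put $q=M(R)^\gamma$. Let $\mathbf G$ be a $C^1$ field with $|\mathbf G|+r|\nabla\mathbf G|\leq c_1M(r)^{1+\gamma}$ for some $r>0$. Then
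\[
|\mathbf G/q|^\gamma+\alpha|\nabla(\mathbf G/q)|\leq cM(r)^\gamma\qquad\text{a.e. on }\{R\geq r/c_1\},
\]
where $c$ depends only on $c_1$ and $\gamma$.
\end{lemma}

\begin{proof}
On this set $q\geq M(r)^\gamma/c$ and $|\nabla q|/q=\frac{\gamma}{1-\gamma}|\nabla R|/R\leq c/r$. Hence $|\mathbf G/q|+r|\nabla(\mathbf G/q)|\leq cM(r)$. Now use $\alpha M(r)/r=M(r)^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}(b)]
Fix $\eta>0$. There are nonnegative radial functions $U,V\in C_c^\infty(\R^n)$, with $V>0$ on $\supp U$, such that $U$ and $W=V^{\gamma/(1-\gamma)}$ form an admissible pair in \eqref{cell} with energy at most $\Lambda+\eta$. Indeed, for a given $u$ the best $w$ is $|u|/\|u\|_2^2$. Symmetrization, truncation and mollification give a nearly optimal $U$. We approximate $(U/\|U\|_2^2)^{(1-\gamma)/\gamma}$ uniformly by $V$, with support in a fixed ball, and then multiply $U$ by a factor close to $1$. We regard $U,V,W$ also as functions of the radius.

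Take $\PP$ and $k_0$ from Lemma \ref{poly}, with $\lambda$ small. In this proof $c$ may depend on $\eta$ but not on $\PP$ or $k_0$, while $c_P$ may depend on all three. We assume that $\alpha$ is small in terms of these quantities.

\medskip
\emph{Step 1: the capillaries.} Put $r_k=\ell h_k^{N(1-\sigma)}$. The ratio $r_k/h_k=\ell h_k^{-2\gamma/\kappa}$ increases with $k$. Let $K$ be the largest $k$ with $r_k\leq h_k$. Then $K>k_0$ and
\begin{equation}\label{last}
h_K\leq cr_K,\qquad h_K\leq c\,\ell^{\kappa/(2\gamma)}\leq c\alpha .
\end{equation}
Define $s_k=\sum_{Q\in\mathcal D_k}s_Q\,\omega_{r_k}(\cdot-v_Q)$. The ratio $r_{k-1}/r_k=2^{N(1-\sigma)}$ is less than $2$. So there is $\mathbf Y\in(C_c^\infty(B_2(0)))^N$ with $\dv\mathbf Y=\omega_1-\omega_{2^{N(1-\sigma)}}$. For $k_0<k\leq K$ set
\[
\J_k=\sum_{Q\in\mathcal D_k}s_Q\left([v_Q,v_{\hat Q}]*\omega_{r_k}+r_k^{-n}\,\mathbf Y\Big(\frac{x-v_{\hat Q}}{r_k}\Big)\right).
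\]
Then $\dv\J_k=s_k-s_{k-1}$. The supports of the terms have bounded overlap, and $|s_Q|\leq ch_k^N$. Hence, by \eqref{scal},
\begin{equation}\label{jk}
|\J_k|+r_k|\nabla\J_k|\leq cM(r_k)^{1+\gamma},\qquad\|\J_k\|_1\leq ch_k .
\end{equation}

Let $\Gamma_k$ be the union of the segments occurring in $\J_k$, and put
\[
R_k=\left(3r_k-\dist(x,\Gamma_k)\right)^+,\qquad Z=\sum_{k=k_0+1}^KM(R_k)^\gamma .
\]
We have $R_k\geq r_k$ on $\supp\J_k$. By \eqref{scal}, each segment contributes at most $c\ep h_k^{N\sigma+1}$ to the integral of $M(R_k)^{2\gamma}$. There are at most $ch_k^{-N}$ segments, so this integral is at most $c\ep h_k^{2\gamma/\kappa}$. By \eqref{nodes}, $R_k$ vanishes on $\{d<t\}$ if $t\leq h_k$. If $t>h_k$, at most $cth_k^{-N}$ segments contribute on that set. The triangle inequality in $L^2$ therefore gives
\begin{equation}\label{zest}
\|Z\|_2\leq c\,\ep^{1/2}h_{k_0}^{\gamma/\kappa},\qquad
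\int_{\{d<t\}}Z^2dx\leq c\,\ep t\quad(t>0).
\end{equation}
Also $Z\leq cM(\ell)^\gamma$, because the numbers $M(r_k)$ decrease geometrically.

\medskip
\emph{Step 2: the main channels.} Write $\PP=\sum_L\theta_L\tau_L\HH^1\res L$, where $L$ runs over the edges, and put $r_L=\ell\theta_L^{1-\sigma}$. Fix a nonnegative $\zeta\in C_c^\infty(-1,1)$ with integral $1$. Let $x^\perp$ be the part of $x$ orthogonal to $\tau_L$, and define
\begin{gather*}
\varphi_L(x)=r_L^{-N}\zeta\Big(\frac{x\cdot\tau_L}{r_L}\Big)(UW)\Big(\frac{|x^\perp|}{r_L}\Big),\qquad
\J_L=(\theta_L\tau_L\HH^1\res L)*\varphi_L,\\
R_L=r_LV\Big(\frac{\dist(x,L)}{r_L}\Big),\qquad q_L=M(R_L)^\gamma .
\end{gather*}
All the radii $r_L$ and $r_{k_0}$ are fixed multiples of $\ell$. Consequently
\[
(\dv\PP)*\omega_{r_{k_0}}-\sum_L\dv\J_L=\sum_v\ell^{-N}f_v\Big(\frac{x-v}\ell\Big),
\]
where $v$ runs over the vertices, and each $f_v\in C_c^\infty(\R^N)$ is independent of $\alpha$ and has integral zero. Choose smooth compactly supported fields $\mathbf Y_v$ with $\dv\mathbf Y_v=f_v$, and set $\J_v=\ell^{-n}\mathbf Y_v((x-v)/\ell)$.

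There is a number $A$, independent of $\alpha$, with the following properties. Each $\J_v$ is supported in $B_{A\ell}(v)$. Outside these balls the supports of the $R_L$ are pairwise disjoint, and each lies in the right cylinder with axis $L$. There we also have, by \eqref{scal},
\begin{equation}\label{tube}
\J_L=q_L\m_L,\qquad\m_L:=M(r_L)U\Big(\frac{\dist(x,L)}{r_L}\Big)\tau_L,\qquad
q_L=M(r_L)^\gamma W\Big(\frac{\dist(x,L)}{r_L}\Big).
\end{equation}
Put $R_v=((A+1)\ell-|x-v|)^+$.

\medskip
\emph{Step 3: superposition.} Define
\[
\J^0=\sum_L\J_L+\sum_v\J_v,\qquad\J^1=\sum_{k=k_0+1}^K\J_k,\qquad\J=\J^0+\J^1 .
\]
Then $\dv\J=s_K$ in $\Omega$. Since $\J^0\wto\PP$, \eqref{jk} gives
\begin{equation}\label{close}
\limsup_{\alpha\to0}\|\J-\PP\|_*\leq ch_{k_0}.
\end{equation}
Let $R$ be the maximum of all the functions $R_L$, $R_v$ and $R_k$. Its Lipschitz constant is at most $c$, and it is positive on $\supp\J^0\cup\supp\J^1$. Set
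\[
q=M(R)^\gamma,\qquad\m^0=\J^0/q,\qquad\m^1=\J^1/q,\qquad\m=\m^0+\m^1,
\]
where the quotients are zero outside the supports of their numerators. These fields are Lipschitz, and $\J=q\m$.

The function $\mathcal N(\m,q)=(e_1+e_2+e_3)^{1/2}$ is subadditive in $(\m,q)$ and increasing in $|q|$. Lemma \ref{divide} and \eqref{jk} give $\mathcal N(\m^1,Z)\leq cZ$. In the balls $B_{(A+1)\ell}(v)$ the same lemma gives $\mathcal N(\m,q)\leq c_PM(\ell)^\gamma$. These balls therefore contribute at most $c_P\ep\ell$ to the energy.

Outside the balls and the supports of the $R_L$, we have $\m^0=0$ and $q\leq Z$. So $\mathcal N(\m,q)\leq cZ$ there.

On the part of $\supp R_L$ outside the balls, we have $q\leq q_L+Z$. Almost everywhere on $\{R=R_L\}$, the fields $\m^0$ and $\m_L$ agree together with their gradients. On $\{R>R_L\}\cap\supp\J_L$ the maximum is attained by some $R_k$, and $R\geq R_L\geq r_L/c$. On this set Lemma \ref{divide} gives
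\[
|\m^0|^\gamma+\alpha|\nabla\m^0|\leq cM(r_L)^\gamma\leq cq\leq cZ .
\]
In either case $\mathcal N(\m,q)\leq\mathcal N(\m_L,q_L)+cZ$.

By \eqref{scal} and \eqref{tube}, the integral of $\mathcal N(\m_L,q_L)^2$ over a cross section of the cylinder is at most $(\Lambda+\eta)\ep\theta_L^\sigma$. Using \eqref{zest}, we conclude that
\begin{equation}\label{upper}
\limsup_{\alpha\to0}\ep^{-1/2}\|\mathcal N(\m,q)\|_2\leq\big((\Lambda+\eta)\CC(\PP)\big)^{1/2}+ch_{k_0}^{\gamma/\kappa}.
\end{equation}

\medskip
\emph{Step 4: the boundary condition.} Write $M=M(\ell)=\alpha^{-n/\kappa}$ and $G=\mathcal N(\m,q)$. By Step 3, $G\leq c_PM^\gamma$ everywhere, and $G\leq cZ$ outside the $c_P\ell$-neighborhood of $\supp\PP$. By transversality, the part of this neighborhood in $\{0<d<\ell\}$ is covered by a fixed number of balls of radius $c_P\ell$. Together with \eqref{zest} this yields
\begin{equation}\label{layer}
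\int_{\{0<d<t\}}G^2dx\leq c_P\ep t\qquad\text{for }0<t\leq\ell .
\end{equation}
Since $|\m|\leq cG^{1/\gamma}$, we also have $\alpha|\m|\leq c_P\ell G$ and $|\J|\leq c_PMG$.

Let $d_0=\ell/M^2$. In $\Omega$ define
\[
\chi=\min\left\{1,\frac d{\sqrt{\ell\max\{d,d_0\}}}\right\},\qquad\tilde\m=\chi\m,\qquad
(\tilde\F,\tilde q)=\begin{cases}(0,q/\chi)&\text{if }d>d_0,\\(\J,0)&\text{if }d\leq d_0.\end{cases}
\]
Then $\tilde\m$ is Lipschitz, it vanishes on $\partial\Omega$, and $\tilde\F+\tilde q\tilde\m=\J$. Nothing has changed where $d\geq\ell$. In the layer $\{0<d<\ell\}$, the new energy density is at most $c_PG^2\ell/\max\{d,d_0\}$. Splitting the layer dyadically and using \eqref{layer}, we bound its energy by
\[
c_P\,\ep\ell\,(1+\ln M)=o(\ep).
\]

\medskip
\emph{Step 5: the remaining source.} By \eqref{nodes} and \eqref{last}, $s-s_K$ is a sum of uniformly bounded functions with integral zero. They are supported in balls of radius $ch_K$ which have bounded overlap. Poincar\'e's inequality in these balls gives
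\[
\left|\io(s-s_K)\phi\,dx\right|\leq ch_K\|\nabla\phi\|_2\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\]
So there is a field $\F_1$ with $\dv\F_1=s-s_K$ and $\|\F_1\|_2^2\leq c\alpha^2=o(\ep)$. The triple $(\tilde\m,\tilde\F+\F_1,\tilde q)$ is a state. By \eqref{close}, \eqref{upper} and Step 4, its flux and energy satisfy
\begin{align*}
\limsup_{\alpha\to0}\|\J+\F_1-\T\|_*&\leq\lambda+ch_{k_0},\\
\limsup_{\alpha\to0}\left(\ep^{-1}\EE_\alpha\right)^{1/2}&\leq\big((\Lambda+\eta)(\CC(\T)+\lambda)\big)^{1/2}+ch_{k_0}^{\gamma/\kappa}.
\end{align*}
Let first $\lambda\to0$, so that $k_0\to\infty$, and then $\eta\to0$. A diagonal argument gives states whose fluxes converge to $\T$ and which satisfy $\limsup\ep^{-1}\EE_\alpha\leq\Lambda\CC(\T)$. The opposite inequality is part (a).
\end{proof}

\section{Convergence of the flux, the conductance and the pressure}

\begin{proof}[Proof of the Main Theorem]
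By Lemma \ref{xia}, the source can be carried to an exterior point at finite cost. So $\CC_0<\infty$. Theorem \ref{gamma}(b) and Lemma \ref{dual} show that $\limsup\ep^{-1}\min E_\alpha\leq\Lambda\CC_0$.

Let $\alpha_j\to0$ and $\limsup\ep_j^{-1}E_{\alpha_j}(\m_j)\leq\Lambda\CC_0$. We apply Section 3 to an arbitrary subsequence of the Darcy states $(\m_j,\F_j,q_j)$. Theorem \ref{cut}, \eqref{prod} and the weighted inequality of arithmetic and geometric means give
\begin{align*}
\Lambda\CC_0&\leq\Lambda\int_S\bar\vt^\sigma d\HH^1\leq\Lambda\int_S\vt^\sigma d\HH^1
\leq\int_S\prod_{i=1}^3\Big(\frac{\rho_i}{b_i}\Big)^{b_i}d\HH^1\\
&\leq\int_S(\rho_1+\rho_2+\rho_3)\,d\HH^1\leq\mu(\overline\Omega)\leq\Lambda\CC_0 .
\end{align*}
Equality holds throughout. Applied to minimizers, this proves \eqref{minlim}. It also shows that
\begin{equation}\label{equi}
\vt\leq\|s\|_1\ \ \HH^1\text{-a.e.},\qquad\mu_0=0,\qquad\mu_i=b_i\Lambda\vt^\sigma\HH^1\quad(i=1,2,3).
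\end{equation}
In particular, $\int\vt\,d\HH^1<\infty$. By Theorem \ref{flux}, a subsequence of the fluxes converges to a network $\T=\theta\tau\HH^1\res\Gamma$ which drains $s$ and has $\theta\leq\vt$. Extend $\theta$ by zero outside $\Gamma$. From
\[
\CC_0\leq\int\theta^\sigma d\HH^1\leq\int\vt^\sigma d\HH^1=\CC_0
\]
we see that $\T$ is optimal and that $\theta=\vt$ almost everywhere. Moreover $\CC_0>0$, because $s\not\equiv0$. In view of \eqref{equi}, we have proved (i) and (ii).

For (iii) we first establish the following claim. Let $(\m_j,\F_j',q_j')$ be states with the same fields $\m_j$, but for another fixed bounded source. Suppose that $\|\F_j'\|_2^2+\|q_j'\|_2^2\leq c\ep_j$. If their fluxes converge along a subsequence, then the limit is $f\T$ for some $f\in L^2(\mu)$, and along that subsequence
\begin{equation}\label{quad}
\sigma\int f^2\,d\mu\leq\liminf_j\frac1{\ep_j}\io(q_j')^2dx .
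\end{equation}
To prove this, pass to a subsequence which attains the lower limit and apply Section 3 to the new states. Mark the resulting quantities with a prime. The measures $\mu_1=b_1\mu$ and $\mu_2=b_2\mu$ are unchanged, so \eqref{prod} reads
\[
\Lambda(\vt')^\sigma\leq\left(\Lambda\theta^\sigma\right)^{1-\sigma/2}\left(\frac{2\rho_3'}\sigma\right)^{\sigma/2}.
\]
Thus $\vt'=0$ almost everywhere outside $\Gamma$, and $\sigma\int(\vt'/\theta)^2d\mu\leq2\mu_3'(\overline\Omega)$. Since $\theta$ is bounded, it follows that $\int\vt'\,d\HH^1<\infty$. By Theorem \ref{flux}, the limit flux is a network dominated by $\vt'\HH^1$. Its tangent is $\pm\tau$ almost everywhere, so it equals $f\T$ with $|f|\leq\vt'/\theta$. The claim follows.

Now let $s\geq0$, and let $g\in L^\infty(\Omega)$ with $|g|\leq1$. Denote by $p_j'\in V_{\m_j}$ the solution of \eqref{e1} with source $gs$, and by $(\m_j,\F_j',q_j')$ its Darcy state. Testing the equation for $p_j$ with $|p_j'|$ gives
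\[
\|p_j'\|_{\m_j}^2=\io gs\,p_j'\,dx\leq\io s|p_j'|\,dx\leq\|p_j\|_{\m_j}\|p_j'\|_{\m_j}.
\]
So $\|p_j'\|_{\m_j}^2\leq c\ep_j$, and the claim applies. From any subsequence we can extract a further one along which the new fluxes converge to some $f\T$, with $\dv(f\T)=gs$, and $\ep_j^{-1}\int q_jq_j'\,dx$ converges to a number $l$. For $t\in\R$ apply \eqref{quad} to the states $(\m_j,\F_j+t\F_j',q_j+tq_j')$. By (ii), we obtain
\[
\sigma\int(1+tf)^2d\mu\leq\sigma\mu(\overline\Omega)+2tl+ct^2 .
\]
The two sides agree at $t=0$, and hence $l=\sigma\int f\,d\mu$. Since $\|\F_j\|_2^2=o(\ep_j)$, we find
\begin{equation}\label{plim}
\frac1{\ep_j}\io p_j\,gs\,dx=\frac1{\ep_j}\io\left(\F_j\cdot\F_j'+q_jq_j'\right)dx\longrightarrow\sigma\int f\,d\mu .
\end{equation}

The right-hand side has the same value for all $f\in L^2(\mu)$ with $\dv(f\T)=gs$. Indeed, let $f_0$ be the difference of two such functions. Then $(1+tf_0)\T$ is a network which drains $s$. By the optimality of $\T$ and the concavity of $y\mapsto y^{\sigma/2}$,
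\[
\mu(\overline\Omega)\leq\int|1+tf_0|^\sigma d\mu\leq\int\left(1+\sigma tf_0+\frac\sigma2t^2f_0^2\right)d\mu
\qquad\text{for all }t\in\R .
\]
This forces $\int f_0\,d\mu=0$.

Consequently \eqref{plim} holds along the whole sequence chosen in (i) and (ii), and by linearity it holds for every $g\in L^\infty(\Omega)$. The space $L^1(\Omega;s\,dx)$ is weakly sequentially complete. So $p_j/\ep_j$ converges weakly to a function $z$, and \eqref{plim} is \eqref{land}. We have seen that every $g$ admits at least one $f$, so \eqref{land} determines $z$ uniquely.
\end{proof}

\end{document}
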